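\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\IN}{IN}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\title{Invariant chains of graphs via gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Inc$-invariant chain of graphs, independence complex, clique complex, chromatic number, matching number, induced path}

\begin{document}

\begin{abstract}
Hoang, Koley and Le recently determined the asymptotic behavior of independence complexes, clique complexes, chromatic numbers, matching numbers, and minimal and admissible paths along an $\Inc$-invariant chain of graphs. We give short, self-contained proofs of all five of their main theorems, each in a range at least as large as the original one. The proofs compare the three gaps into which a pair of vertices cuts the vertex set. They use no Hilbert series, no induction over auxiliary chains, and no appeal to the Strong Perfect Graph Theorem.
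\end{abstract}

\maketitle

\section{Introduction}

Consider ideals $I_n\subseteq\Bbbk[x_1,\dots,x_n]$, $n\ge1$, that are compatible with the monoid $\Inc$ of strictly increasing maps on the positive integers. By a theorem of Cohen \cite{Co67} (see also \cite{AH07,HS12}), one member of such a chain generates all later ones, so one expects the invariants of $I_n$ to depend on $n$ in a simple way. For edge ideals, this was confirmed for the regularity in \cite{HNT} and for the depth in \cite{HHLNN}. The Cohen--Macaulay property of several such chains is examined in \cite{AGJ}.

Hoang, Koley and Le \cite{HKL} studied the underlying graphs $G_n$ and proved five main theorems about them. The purpose of this paper is to prove these theorems more simply; to our knowledge, the only earlier proofs are those of \cite{HKL}. As in that paper, chains are normalized by Assumption~\ref{assm}. We write $r$ for the stability index, $s$ for the least length $j-i$ of an edge $(i,j)$ of $G_r$, and $m$ for the number of nonedges of $G_r$.

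The first theorem describes the independence complex $\IN(G_n)$.

\begin{thm}[Theorems~\ref{thm:IN} and~\ref{thm:facets}]
For $n\ge2r+\min\{m,r\}$, the independence number of $G_n$ is constant, and each entry of the $f$-vector and of the $h$-vector of $\IN(G_n)$ is a linear function of $n$. For $n\ge5r$, the complex $\IN(G_n)$ has $n+C$ facets, where $C$ is a constant.
\end{thm}

The ranges in \cite{HKL} are $n\ge2r+m$ and $n\ge5r+2s$. There the face numbers come from a recurrence for Hilbert series, which is proved for eventually saturated chains and then extended by induction on $m$ through auxiliary chains. We sort the independent sets by their largest vertex and obtain a direct bijection.

The next two theorems concern the clique complex $\Cl(G_n)$, the clique number $\omega(G_n)$, and the chromatic number $\gamma(G_n)$.

\begin{thm}[Theorem~\ref{thm:Cl}]
There is an integer $c$ such that $\omega(G_n)=\lceil(n+c)/s\rceil$ for $n\ge6r$. For $n\ge6r+s$ and $i\ge0$,
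\[
f_i(\Cl(G_n))=f_i(\Cl(G_{n-1}))+f_{i-1}(\Cl(G_{n-s})),
\]
and the $h$-vectors satisfy a corresponding recurrence.
\end{thm}

\begin{thm}[Theorems~\ref{thm:chrom} and~\ref{thm:plusone}]
There is an integer $c'$ such that, for $n\ge5r$,
\[
\gamma(G_n)=\lceil(n+c')/s\rceil
\quad\text{and}\quad
\omega(G_n)\le\gamma(G_n)\le\omega(G_n)+1.
\]
\end{thm}

We read off the recurrence and the values of $\omega$ and $\gamma$ from closed formulas. These replace a second induction on $m$ and an analysis of quasi-linear functions. The bound $\gamma\le\omega+1$ is proved in \cite{HKL} for $n\ge r(4r-3)$, using results on induced cycles from \cite{HHLNN,HNT} and the perfection of weakly chordal graphs. We show instead that, after $s$ consecutive vertices are deleted, a cyclic shift of the vertex order orients the graph transitively.

The last two theorems deal with matchings and paths.

\begin{thm}[Theorem~\ref{thm:match}]
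For $n\ge4r$, the matching number of $G_n$ is $\lfloor n/2\rfloor$.
\end{thm}

\begin{thm}[Theorem~\ref{thm:paths}]
For $n\ge5r$, the maximal lengths of admissible and of minimal paths in $G_n$ do not depend on $n$, and they are at most $3$ and $5$, respectively.
\end{thm}

In \cite{HKL}, the matching is built by successive augmentation for $n\ge8r$, the path lengths are bounded by a case analysis, and their constancy is shown for $n\ge5r+9$. We write down the matching explicitly, and we derive the statements on paths from one lemma on pairs of edges.

Several ingredients come from earlier work. The starting point is the edge criterion of Hoang, Nguyen and Tran \cite{HNT}. The separation of $G_n$ into a central interval and a fixed boundary appears in \cite{HHLNN,HKL}. Further sources are indicated where they are used, and every lemma we need is proved in full.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:chains} establishes the rules for gaps. Sections~\ref{sec:IN}--\ref{sec:paths} prove the five theorems in the order above and can be read independently of one another.

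\section{Preliminaries}\label{sec:pre}

We write $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. Graphs are simple, with vertices in the set $\N$ of positive integers. The notation $(u,v)$ for a pair of vertices always means that $u<v$, and $v-u$ is the \emph{length} of the pair. Deleting a vertex set $U$ from a graph $G$ gives the graph $G\setminus U$. The symbols $\alpha(G)$, $\omega(G)$, $\gamma(G)$, $\mu(G)$ stand for the independence, clique, chromatic, and matching numbers. The independent sets of $G$ form the simplicial complex $\IN(G)$, and its cliques form the complex $\Cl(G)$.

For a simplicial complex $\Delta$, let $\nu(\Delta)$ be the number of facets, and let
\[
f(\Delta;x)=\sum_{F\in\Delta}x^{|F|}=\sum_{i\ge-1}f_i(\Delta)x^{i+1}.
\]
If this polynomial has degree $d$, then the $h$-vector and the Euler characteristics are given by
\begin{equation}\label{eq:h}
h(\Delta;t)=\sum_ih_i(\Delta)t^i=(1-t)^df\Bigl(\Delta;\frac{t}{1-t}\Bigr),
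\qquad
\widetilde\chi(\Delta)=\chi(\Delta)-1=-f(\Delta;-1).
\end{equation}
Entries with indices out of range are zero. We also record that, for $s\in\N$ and $n,n_0,c\in\Z$,
\begin{equation}\label{eq:round}
\Bigl\lceil\frac{n+c}{s}\Bigr\rceil
=\Bigl\lceil\frac{n_0+c}{s}\Bigr\rceil+\Bigl\lfloor\frac{n-n_0}{s}\Bigr\rfloor
\quad\text{if }n_0+c\equiv1\pmod s.
\end{equation}

\section{Invariant chains of graphs}\label{sec:chains}

A sequence of graphs $(G_n)_{n\ge1}$ with $V(G_n)\subseteq[n]$ is an \emph{$\Inc$-invariant chain} if every strictly increasing map $[n]\to[n']$ sends $G_n$ to a subgraph of $G_{n'}$. Its \emph{stability index} is the least $r$ such that, for all $n\ge r$, the graph $G_n$ is the union of the images of $G_r$ under the strictly increasing maps $[r]\to[n]$. Such an $r$ exists by \cite{Co67}. We work throughout under the standing hypothesis of \cite{HKL}.

\begin{assm}\label{assm}
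The chain $(G_n)_{n\ge1}$ is $\Inc$-invariant with stability index $r$, the vertex set of $G_r$ is $[r]$, and neither $1$ nor $r$ is isolated in $G_r$.
\end{assm}

Thus $V(G_n)=[n]$ for $n\ge r$. We keep the notation
\[
s=\min\{j-i\mid(i,j)\in E(G_r)\},\qquad m=\binom r2-|E(G_r)|,
\]
and note that $1\le s<r$.

\subsection{Gaps}

The \emph{gaps} of a pair $(u,v)$ in $[n]$ are the three positive integers
\[
u,\qquad v-u,\qquad n+1-v.
\]
A gap is \emph{large} if it is at least $r$. No pair in $[r]$ has a large gap. Encoding a subset by its gaps is a standard device in the study of $\Inc$ (cf.\ \cite{GS}), and it puts \cite[Lemma~3.3]{HNT} in a symmetric form.

\begin{lem}\label{lem:witness}
Let $n\ge r$. A pair $(u,v)$ in $[n]$ is an edge of $G_n$ if and only if it has a \emph{witness}, that is, an edge $(i,j)$ of $G_r$ with
\begin{equation}\label{eq:witness}
i\le u,\qquad j-i\le v-u,\qquad r+1-j\le n+1-v.
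\end{equation}
\end{lem}

\begin{proof}
The assignment $i\mapsto u$, $j\mapsto v$ extends to a strictly increasing map $[r]\to[n]$ exactly when there is room for the remaining points before $u$, between $u$ and $v$, and after $v$. These are the three inequalities.
\end{proof}

The next lemma is our main tool. Its first part unifies the moves of \cite[Lemma~3.7]{HHLNN} and \cite[Lemma~3.11]{HKL}, and its last part is essentially \cite[Proposition~3.20]{HKL}.

\begin{lem}\label{lem:rules}
Let $n,n'\ge r$.
\begin{enumerate}
\item \textup{(Comparison rule)} Let $e$ be an edge of $G_n$. A pair in $[n']$ is an edge of $G_{n'}$ if each of its gaps is large or is at least the corresponding gap of $e$.
\item \textup{(Two-gap rule)} Every edge of $G_n$ has length at least $s$. Conversely, a pair of length at least $s$ with two large gaps is an edge.
\item \textup{(Insertion rule)} If $[a,b]\subseteq[n]$ has at least $r-1$ elements, then fixing the vertices below $a$ and adding $1$ to those above $b$ gives an isomorphism
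\[
G_n\setminus[a,b]\longrightarrow G_{n+1}\setminus[a,b+1].
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) A witness for $e$ has no large gap, so it is also a witness for the new pair.

(ii) The first assertion follows from \eqref{eq:witness}. The graph $G_r$ has an edge with first gap $1$, an edge with second gap $s$, and an edge with third gap $1$. If all gaps of the pair except possibly the $k$th are large, then the $k$th of these edges is a witness.

(iii) For a pair outside $[a,b]$, the map changes only the gap that spans $[a,b]$. This gap is large both before and after the change, so (i) applies in both directions.
\end{proof}

\subsection{The center and the boundary}

A \emph{block} is an interval of $s$ vertices in $[n]$. Blocks are independent, since edges have length at least $s$. For $n\ge5r$, the \emph{center} of $G_n$ is
\[
M_n=[2r,n+1-2r],\qquad\text{so that}\quad|M_n|=n-4r+2>r.
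\]
By the insertion rule, the graphs $G_n\setminus M_n$ with $n\ge5r$ can all be identified with one graph $B$, the \emph{boundary}. Under this identification, each vertex keeps its side of the center and its distance from the center.

\begin{lem}\label{lem:center}
Let $n\ge5r$.
\begin{enumerate}
\item A vertex $v\in M_n$ is adjacent to $u\in[n]$ if and only if $|u-v|\ge s$.
\item Every independent set of $G_n$ that meets $M_n$ lies in a block.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $u<v$, then the third gap of $(u,v)$ is large. So is one of the other two, since their sum is $v\ge2r$. Hence the two-gap rule applies. The case $u>v$ is symmetric.

(ii) By (i), such a set lies in $[r,n+1-r]$. Each of its pairs therefore has large first and third gaps and, being a nonedge, has length less than $s$.
\end{proof}

\section{Independence complexes}\label{sec:IN}

This section treats first the faces and then the facets of $\IN(G_n)$. For $n\ge2r+m$, the following result is \cite[Theorem~4.1]{HKL}, where its formulation is credited to Hop D. Nguyen.

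\begin{thm}\label{thm:IN}
Let $n\ge2r+\min\{m,r\}$. Then
\begin{equation}\label{eq:IN}
f(\IN(G_{n+1});x)=f(\IN(G_n);x)+x(1+x)^{s-1}.
\end{equation}
Consequently, with $d=\alpha(G_n)$, we have for all $i\ge0$:
\begin{enumerate}
\item $\alpha(G_{n+1})=\alpha(G_n)$;
\item $f_i(\IN(G_{n+1}))=f_i(\IN(G_n))+\binom{s-1}{i}$;
\item $h_i(\IN(G_{n+1}))=h_i(\IN(G_n))+(-1)^{i-1}\binom{d-s}{i-1}$;
\item from $\IN(G_n)$ to $\IN(G_{n+1})$, both $\chi$ and $\widetilde\chi$ increase by $1$ if $s=1$ and are unchanged if $s\ge2$.
\end{enumerate}
\end{thm}

In particular, \eqref{eq:IN} always holds for $n\ge3r$. This is optimal up to an additive constant.

\begin{ex}
Let $r\ge4$ and $E(G_r)=\{(1,2),(1,r),(r-1,r)\}$, so that $s=1$. By Lemma~\ref{lem:witness}, a pair is a nonedge of $G_n$ exactly when all its gaps are at most $r-2$. The gaps sum to $n+1$, so $G_{3r-7}$ has one nonedge and $G_{3r-6}$ has none. Thus \eqref{eq:IN} fails for $n=3r-7$.
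\end{ex}

The proof of the theorem uses one lemma. For $n\ge3r$ it is immediate from the comparison rule; the argument below is needed only to reach the bound $2r+m$.

\begin{lem}\label{lem:initial}
All graphs $G_n$ with $n\ge2r+\min\{m,r\}$ induce the same subgraph on $[2r]$.
\end{lem}

\begin{proof}
Let $(u,v)$, with $v\le2r$, be an edge of one of these graphs. Among the edges $(i,j)$ of $G_r$ that satisfy the first two inequalities of \eqref{eq:witness}, choose one with $j$ maximal. For $j<k\le\min\{r,v\}$, the pair $(\min\{u,k-1\},k)$ satisfies the same two inequalities, so it is a nonedge of $G_r$. Hence $\min\{r,v\}-j\le\min\{m,r\}$, and
\[
v+r-j=\max\{r,v\}+\min\{r,v\}-j\le2r+\min\{m,r\}.
\]
This gives the third inequality of \eqref{eq:witness} for every $n$ in the stated range.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IN}]
We divide the independent sets of $G_{n+1}$ into three classes.

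\smallskip
\emph{Class 1: sets contained in $[2r-1]$.} By Lemma~\ref{lem:initial}, these are the independent sets of $G_n$ contained in $[2r-1]$.

\smallskip
\emph{Class 2: sets with largest vertex $2r$.} By Lemma~\ref{lem:initial}, we may find these in $G_{5r}$, whose center contains $2r$. By Lemma~\ref{lem:center}(ii), they are the subsets of the block $[2r-s+1,2r]$ that contain $2r$. They contribute $x(1+x)^{s-1}$.

\smallskip
\emph{Class 3: sets with largest vertex $v+1$, where $2r\le v\le n$.} Fix an edge $(a,r)$ of $G_r$ and put $b=a+v-r$. This edge witnesses that $v$ is adjacent in $G_n$ to all of $[a,b]$, and that $v+1$ is adjacent in $G_{n+1}$ to all of $[a,b+1]$. So independent sets containing these vertices avoid the respective intervals. Since $b-a\ge r$ and $b<v$, the insertion rule gives an order-preserving isomorphism $G_n\setminus[a,b]\to G_{n+1}\setminus[a,b+1]$ that sends $v$ to $v+1$. It maps the independent sets of $G_n$ with largest vertex $v$ bijectively to those of $G_{n+1}$ with largest vertex $v+1$.

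\smallskip
Classes 1 and 3 together contribute $f(\IN(G_n);x)$. This proves \eqref{eq:IN}, and hence (ii). Blocks are independent, so $s\le d$, and (i) follows by comparing degrees. By \eqref{eq:h}, the $h$-polynomial increases by $t(1-t)^{d-s}$, which is (iii). Setting $x=-1$ gives (iv).
\end{proof}

We turn to the facets. The decomposition in the next proof is that of \cite[Lemma~4.9]{HKL}, and it now follows directly from Lemma~\ref{lem:center}.

\begin{thm}\label{thm:facets}
For $n\ge5r$, we have $\nu(\IN(G_n))=n-4r+s+1+\nu(\IN(B))$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:center}(ii), the facets that meet $M_n$ are the blocks that meet $M_n$. There are $|M_n|+s-1=n-4r+s+1$ of them. Every other facet is a facet of $\IN(B)$.

Conversely, let $F$ be a facet of $\IN(B)$, and suppose that $F\cup\{v\}$ is independent for some $v\in M_n$. Then $F\cup\{v\}$ lies in a block. As $|M_n|>s$, the set $F$ lies among the $s-1$ vertices just before $M_n$ or among the $s-1$ vertices just after it. So $F$ is properly contained in a block disjoint from $M_n$, contrary to its maximality. Hence $F$ is a facet of $\IN(G_n)$.
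\end{proof}

\section{Clique complexes}\label{sec:Cl}

In this section we prove \cite[Theorem~5.1]{HKL} with an explicit range. Write $\Delta_n=\Cl(G_n)$.

\begin{thm}\label{thm:Cl}
There is an integer $n_0$ with $6r+s\le n_0<6r+2s$ such that \textup{(i)} below holds for $n\ge6r$, and \textup{(ii)--(iv)} hold for $n\ge6r+s$ and $i\ge0$:
\begin{enumerate}
\item $\omega(G_n)=\omega(G_{n_0})+\lfloor(n-n_0)/s\rfloor$;
\item $f_i(\Delta_n)=f_i(\Delta_{n-1})+f_{i-1}(\Delta_{n-s})$;
\item $h_i(\Delta_n)=
\begin{cases}
h_i(\Delta_{n-1})+h_{i-1}(\Delta_{n-s})&\text{if }s\nmid(n-n_0),\\
h_i(\Delta_{n-1})-h_{i-1}(\Delta_{n-1})+h_{i-1}(\Delta_{n-s})&\text{if }s\mid(n-n_0);
\end{cases}$
\item $\widetilde\chi(\Delta_n)=\widetilde\chi(\Delta_{n-1})-\widetilde\chi(\Delta_{n-s})$ and $\chi(\Delta_n)=\chi(\Delta_{n-1})-\chi(\Delta_{n-s})+1$.
\end{enumerate}
\end{thm}

Call a set of integers \emph{separated} if any two of its elements differ by at least $s$. Let $P_k(x)=\sum_Tx^{|T|}$, where $T$ runs over the separated subsets of $[k]$. This polynomial has degree $\lceil k/s\rceil$. Distinguishing whether $k\in T$ gives the familiar recurrence
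\begin{equation}\label{eq:P}
P_k(x)=P_{k-1}(x)+xP_{k-s}(x)\qquad(k\ge s).
\end{equation}
The theorem follows from an expression of $f(\Delta_n;x)$ in terms of these polynomials.

\begin{prop}\label{prop:Cl}
There are integers $c_S<6r$, indexed by the cliques $S$ of $B$, such that
\[
f(\Delta_n;x)=\sum_{S\in\Cl(B)}x^{|S|}P_{n-c_S}(x)\qquad\text{for all }n\ge6r.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:center}(i), a clique of $G_n$ consists of a clique $S$ of $B$, possibly empty, and an arbitrary separated set of vertices of $M_n$ that have distance at least $s$ from all vertices of $S$. The distance condition removes at most $s-1$ vertices from each end of $M_n$, and the numbers removed depend only on $S$. Since $|M_n|>2r$, what remains is a nonempty interval of $n-c_S$ vertices, with $c_S$ independent of $n$. Taking $n=6r$ shows that $c_S<6r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cl}]
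Taking degrees in Proposition~\ref{prop:Cl} gives
\[
\omega(G_n)=\Bigl\lceil\frac{n+c}{s}\Bigr\rceil\quad\text{for }n\ge6r,
\qquad\text{where }c=\max_S\,(s|S|-c_S).
\]
Choose $n_0$ in the stated range with $n_0+c\equiv1\pmod s$. Then (i) is \eqref{eq:round}. For $n\ge6r+s$, we apply \eqref{eq:P} to each summand in Proposition~\ref{prop:Cl} and get
\[
f(\Delta_n;x)=f(\Delta_{n-1};x)+xf(\Delta_{n-s};x).
\]
This is (ii), and $x=-1$ gives (iv). Since $\omega(G_n)=\omega(G_{n-s})+1$, formula \eqref{eq:h} turns the same identity into
\[
h(\Delta_n;t)=(1-t)^{\omega(G_n)-\omega(G_{n-1})}h(\Delta_{n-1};t)+t\,h(\Delta_{n-s};t).
\]
By (i), the exponent is $1$ if $s\mid(n-n_0)$ and $0$ otherwise. This proves (iii).
\end{proof}

\begin{rem}
For $k\gg0$, the coefficient of $x^j$ in $P_k(x)$ is $\binom{k-(j-1)(s-1)}{j}$. Proposition~\ref{prop:Cl} therefore shows directly that $f_i(\Delta_n)$ is eventually a polynomial in $n$. Its leading term $n^{i+1}/(i+1)!$ comes from $S=\emptyset$. By \eqref{eq:h} and the formula for $\omega(G_n)$, the number $h_i(\Delta_n)$ is then eventually a polynomial of degree at most $i$ on each residue class modulo $s$, as in \cite[Corollary~5.3]{HKL}.
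\end{rem}

\section{Chromatic numbers}\label{sec:chrom}

We begin with an effective form of \cite[Theorem~6.1]{HKL}. As in the original proof, color classes that meet the center are enlarged to blocks. Here this leads to an exact formula.

\begin{thm}\label{thm:chrom}
There is an integer $c'$ such that $\gamma(G_n)=\lceil(n+c')/s\rceil$ for all $n\ge5r$. Hence there is $n_0\ge5r$ with $\gamma(G_n)=\gamma(G_{n_0})+\lfloor(n-n_0)/s\rfloor$ for all $n\ge5r$.
\end{thm}

\begin{proof}
For $0\le a,b<s$, let $J_{a,b}=[2r-a,n+1-2r+b]$. The graph $G_n\setminus J_{a,b}$ is an induced subgraph of $B$ that does not depend on $n$. Let $\gamma_{a,b}$ be its chromatic number. We claim that
\begin{equation}\label{eq:chrom}
\gamma(G_n)=\min_{0\le a,b<s}\Bigl(\gamma_{a,b}+\bigl\lceil|J_{a,b}|/s\bigr\rceil\Bigr).
\end{equation}
The inequality $\le$ holds because $J_{a,b}$ can be covered by $\lceil|J_{a,b}|/s\rceil$ blocks. For the converse, take an optimal coloring of $G_n$. By Lemma~\ref{lem:center}(ii), we can choose a block containing each color class that meets $M_n$. These blocks cover $M_n$ and each of them meets $M_n$, so their union is some $J_{a,b}$. Hence there are at least $\lceil|J_{a,b}|/s\rceil$ such classes. The remaining classes cover $G_n\setminus J_{a,b}$, so there are at least $\gamma_{a,b}$ of them. This proves \eqref{eq:chrom}.

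Since $|J_{a,b}|=n-4r+2+a+b$, we may take $c'=2-4r+\min_{a,b}(s\gamma_{a,b}+a+b)$. The second assertion follows from \eqref{eq:round}.
\end{proof}

The next result contains \cite[Theorem~6.3]{HKL}, because $r(4r-3)\ge5r$ for $r\ge2$. Its proof is modeled on the standard device of cutting a circular-arc graph at one point (cf.\ \cite{Ga74}), and it ends with Mirsky's coloring of a poset by height \cite{Mi71}.

\begin{thm}\label{thm:plusone}
For $n\ge5r$, we have $\omega(G_n)\le\gamma(G_n)\le\omega(G_n)+1$.
\end{thm}

\begin{proof}
Only the upper bound needs proof. Give one color to the block $[2r,2r+s-1]$. The other vertices form the intervals $U=[2r-1]$ and $W=[2r+s,n]$. For $u\le u'$ in $U$ and $w'\le w$ in $W$, we have
\begin{equation}\label{eq:inward}
(u,w)\in E(G_n)\ \Longrightarrow\ (u',w')\in E(G_n).
\end{equation}
Indeed, if $w'-u'\ge r$, this is the comparison rule. Otherwise $r<u'<w'<3r$, so the first and third gaps of $(u',w')$ are large. As $w'-u'>s$, the two-gap rule applies.

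List the vertices of $W$ in increasing order, followed by those of $U$ in increasing order. Write $x\prec y$ if $x$ and $y$ are adjacent and $x$ is listed before $y$. To see that $\prec$ is transitive, let $x\prec y\prec z$. We must show that $x$ and $z$ are adjacent.
\begin{itemize}
\item If $x,y,z\in U$, then the third gap of $(x,z)$ is large, and we compare with the edge $(x,y)$.
\item If $x,y,z\in W$, then the first gap of $(x,z)$ is large, and we compare with the edge $(y,z)$.
\item Otherwise $x\in W$ and $z\in U$. We apply \eqref{eq:inward} to the edge $(y,x)$ if $y\in U$, and to the edge $(z,y)$ if $y\in W$.
\end{itemize}
Thus $\prec$ is a strict partial order, and its totally ordered subsets are cliques. Color each $y\in U\cup W$ by the largest size of a totally ordered subset with top element $y$. Adjacent vertices are comparable and so receive different colors, and at most $\omega(G_n)$ colors are used.
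\end{proof}

\section{Matching numbers}\label{sec:match}

The following is \cite[Theorem~7.1]{HKL}, with $4r$ in place of $8r$.

\begin{thm}\label{thm:match}
For $n\ge4r$, we have $\mu(G_n)=\lfloor n/2\rfloor$.
\end{thm}

\begin{proof}
Let $k=\lfloor n/2\rfloor$, and consider the disjoint pairs $(u,u+k)$ with $u\in[k]$. The second gap of each is $k\ge r>s$. The other two gaps sum to $n+1-k>2r$, so one of them is large. By the two-gap rule, all $k$ pairs are edges. No matching on $n$ vertices is larger.
\end{proof}

\section{Minimal and admissible paths}\label{sec:paths}

Consider a path with distinct vertices from $u$ to $v$, where $u<v$. It is \emph{minimal} if no proper subset of its internal vertices yields a path from $u$ to $v$; equivalently, if it is an induced path. A minimal path is \emph{admissible} if none of its vertices lies strictly between $u$ and $v$. Let $\ell(G)$ and $\ell'(G)$ be the largest numbers of edges of an admissible and of a minimal path in $G$, respectively. Our last result contains \cite[Theorem~8.3]{HKL}.

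\begin{thm}\label{thm:paths}
For $n\ge5r$, we have:
\begin{enumerate}
\item $\ell(G_n)\le3$ and $\ell'(G_n)\le5$;
\item $\ell(G_n)=\ell(G_{n+1})$ and $\ell'(G_n)=\ell'(G_{n+1})$.
\end{enumerate}
\end{thm}

The proof rests on a variant of \cite[Lemma~3.6]{HNT}. That lemma was used in \cite{HHLNN} to exclude long induced cycles, and we apply the same idea to paths. Put
\[
L=[r-1]\qquad\text{and}\qquad R=[n+2-r,n].
\]

\begin{lem}\label{lem:2K2}
Let $n\ge5r$. If two disjoint edges of $G_n$ are joined by no edge, then one of them lies in $L$ and the other in $R$.
\end{lem}

\begin{proof}
Let $(x,y)$ be an edge, and let $w$ be a third vertex adjacent to neither $x$ nor $y$. Comparison with $(x,y)$ shows the following.
\begin{itemize}
\item[(a)] If $w<x$, then the first gap of $(w,y)$ is not large, so $w\in L$.
\item[(b)] If $w>y$, then the third gap of $(x,w)$ is not large, so $w\in R$.
\item[(c)] If $x<w<y$, then the second gaps of $(x,w)$ and $(w,y)$ are not large, so $w-x<r$ and $y-w<r$.
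\end{itemize}
Let the two given edges be $(u,v)$ and $(u',v')$, with $u<u'$. If $v<u'$, then $v\in L$ by (a) and $u'\in R$ by (b), and we are done.

Suppose instead that $u<u'<v$. Then $u<r$ by (a), so $v<3r$ by (c). In particular $v\notin R$, and (b) forces $v<v'$. Now (c), applied to $u'<v<v'$, gives $v'<4r$. But (b), applied to $u<v<v'$, gives $v'\in R$. This contradicts $n\ge5r$.
\end{proof}

The chord argument for admissible paths and the transfer of paths between $G_n$ and $G_{n+1}$ in the next proof follow \cite[Section~8]{HKL}.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $P$ be a minimal path in $G_n$ from $u$ to $v$, where $u<v$, with successive edges $e_1,\dots,e_q$. By Lemma~\ref{lem:2K2}, whenever $|i-j|\ge3$, one of $e_i,e_j$ lies in $L$ and the other in $R$. In particular,
\begin{equation}\label{eq:ends}
e_1\subseteq L\quad\text{and}\quad e_q\subseteq R\qquad\text{if }q\ge4.
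\end{equation}

(i) If $q\ge6$, then $e_1\subseteq L$ forces $e_4,e_6\subseteq R$, and $e_6\subseteq R$ forces $e_3\subseteq L$. This is impossible, since $e_3$ and $e_4$ share a vertex. Hence $q\le5$.

Suppose that $P$ is admissible and $q\ge4$. Then $v-u\ge r$ by \eqref{eq:ends}. No vertex of $P$ lies strictly between $u$ and $v$, so some edge $(x,y)$ of $P$ has $x\le u<v\le y$. Comparison with $(x,y)$ shows that $(u,v)$ is an edge, contradicting minimality.

(ii) The path $P$ avoids one of the five intervals $[kr+1,(k+1)r]$, $0\le k\le4$. This is clear if $q\le3$. If $q\in\{4,5\}$, then by \eqref{eq:ends} at most two vertices of $P$ lie outside $L\cup R$, so $P$ avoids one of the three intervals with $1\le k\le3$. The same holds for minimal paths in $G_{n+1}$.

If a minimal path in $G_n$ avoids such an interval $[a,b]$, the insertion rule for $[a,b]$ carries it to $G_{n+1}$. If a minimal path in $G_{n+1}$ avoids $[a,b]$, the insertion rule for $[a,b-1]$ carries it back to $G_n$. Both maps are order-preserving isomorphisms of induced subgraphs, so they preserve the number of edges, minimality, and admissibility.
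\end{proof}

\end{document}
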